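\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\PP}{\mathbb P}
\newcommand{\cX}{\mathcal X}
\newcommand{\PGU}{\mathrm{PGU}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\eps}{\varepsilon}

\title{On the genera of the Galois subfields of the second generalized GK function field: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $q$ be a prime power and $n$ an odd integer. Beelen and Montanucci determined the genera of the Galois subfields of the second generalized GK function field $K_n$, provided that $\gcd(q+1,n)=1$ and that $q$ is even or $q\equiv1\pmod 4$. We give a short proof of their result which needs neither hypothesis. Each Galois subfield is a tame cyclic extension of a rational function field, and is described by a subgroup of $\PGL(2,q)$, a divisor of $q^n+1$ and a character. All genera then follow from one formula and Dickson's list of the subgroups of $\PGL(2,q)$.
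\end{abstract}

\noindent AMS: 11G20, 14H25, 14H37

\section{Introduction}

By the Hasse--Weil bound, a function field of genus $g$ over $\F_{Q^2}$ has at most $Q^2+1+2gQ$ rational places. It is maximal when equality holds. Maximality passes to subfields with the same constant field \cite{Lach}, so a maximal function field with many automorphisms yields many others. The classical example is the Hermitian function field $H$, with automorphism group $\PGU(3,q)$; see \cite{GSX}. The subgroups of the stabilizer $M_\ell\subset\PGU(3,q)$ of a chord, and the genera of their fixed fields, were found in \cite{DVMZ} for even $q$ and in \cite{MZ} for $q\equiv1\pmod4$.

The GK function field \cite{GK} has two generalizations to maximal function fields over $\F_{q^{2n}}$ with $n$ odd. The first was constructed in \cite{GGS}, and its Galois subfields were classified in \cite{ABB}. The second, $K_n$, was constructed by Beelen and Montanucci \cite{BM1}. In \cite{BM2} they obtained the complete list of genera of its Galois subfields when $\gcd(q+1,n)=1$ and $q$ is even or $q\equiv1\pmod4$. Their proof descends from $K_n$ to $H$. It takes from \cite{DVMZ,MZ} eleven, respectively fifteen, families of subgroups of $M_\ell$ with their genera, and then counts orbits separately for each family of order divisible by the characteristic.

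Recently Ma and Wang \cite{MW1} wrote $K_n$ as a Kummer extension of degree $q^n+1$ of a rational function field, and extended the family to even $n$. For even $n\ge4$ they found all Galois subfields \cite{MW1,MW2}. They describe a subgroup by its image $S$ in $\PGL(2,q)$ and the order $d$ of its central part, and apply the Riemann--Hurwitz formula over $\PP^1/S$. We follow the same plan. Their argument relies on two facts special to even $n$: the pair $(S,d)$ determines the subgroup, and all branch points are totally ramified. Both fail for odd $n$. We deal with this by adding one character to the pair $(S,d)$, in the way Goursat's lemma is used for the finite subgroups of $\mathrm U(2)$ \cite{DuVal}. The same character gives the ramification indices.

The outcome is a genus formula valid for every subgroup (Theorem \ref{thm:genus}) and an explicit list of all genera for every $q$ and every odd $n$ (Theorem \ref{thm:list}). No wild ramification has to be computed, and the subgroups of $M_\ell$ are not needed. Apart from basic function field theory \cite{Sti}, we use only the automorphism group found in \cite{BM1} and Dickson's theorem, on which the lists in \cite{DVMZ,MZ} also rest. In the last section we recover the formulation of \cite{BM2}, and show that the groups constructed there give all genera even if $\gcd(q+1,n)>1$, a point left open in that paper.

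\section{The curve $\cX_n$ and its Galois quotients}

Let $q=p^h$ with $p$ prime, let $n\ge1$ be odd, and let $\K$ be an algebraic closure of $\F_q$. We write $\mu_d\subset\K^*$ for the group of $d$-th roots of unity. A \emph{character} is a homomorphism to $\K^*$. Put
$$\nu=\gcd(2,q+1),\qquad m=\frac{q^n+1}{q+1}.$$
Then $m\equiv1\pmod{q(q-1)}$; in particular $m$ is odd. The curve $\cX_n$ has function field $K_n=\K(x,y,z)$, where
$$y^{q+1}=x^{q+1}-1,\qquad z^m=y\,\frac{x^{q^2}-x}{x^{q+1}-1},$$
and $H=\K(x,y)$. Let $M_\ell\subset\GL(2,q^2)$ be the unitary group of the form $x^{q+1}-y^{q+1}$, and write $v=(x,y)^T$. By \cite[Theorems 2.5 and 4.3]{BM1}, the group
$$G=\{(A,\xi)\in M_\ell\times\K^*\mid \xi^m=\det A\},\qquad |G|=q(q^2-1)(q^n+1),$$
acts faithfully on $\cX_n$ by $(v,z)\mapsto(Av,\xi z)$, and it is the full automorphism group if $n\ge5$. A \emph{Galois subfield} is a fixed field $K_n^L$ with $L\le G$, and $g_L$ denotes its genus. These are the fields treated in \cite{BM2}, also for $n=1,3$, where $\cX_n$ has further automorphisms.

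Define $\sigma(v)=(y^q,x^q)^T$. Since $y^q(xy^{q^2}-yx^{q^2})=x^{q^2}-x$ in $H$, the equations of $\cX_n$ read
\begin{equation}\label{eq:curve}
\det(v,\sigma v)=1,\qquad \det(v,\sigma^2v)=z^m .
\end{equation}
The map $\sigma$ is semilinear on $\K^2$. Its fixed vectors $(a,a^q)^T$, $a\in\F_{q^2}$, form a two-dimensional $\F_q$-space $V$ that spans $\K^2$. Let $\Gamma=\PGL(V)\cong\PGL(2,q)$, acting on $\PP^1=\PP(\K^2)$. Let $\Omega_1$ and $\Omega$ be the sets of points of $\PP^1$ fixed by $\sigma$ and by $\sigma^2$, and put $\Omega_2=\Omega\setminus\Omega_1$. In a basis of $V$ we have $\Omega_1=\PP^1(\F_q)$ and $\Omega=\PP^1(\F_{q^2})$. Hence $\Omega_1$ and $\Omega_2$ are $\Gamma$-orbits of lengths $q+1$ and $q^2-q$, and points outside $\Omega$ have trivial stabilizer. The \emph{sign} $\eta(P)$ of a point $P\in\Omega$ is $-1$ if $P\in\Omega_1$ and $+1$ if $P\in\Omega_2$.

For $S\le\Gamma$, let $\hat S$ be its preimage in $\SL(2,\K)$, a group of order $\nu|S|$. Every $B\in\hat\Gamma$ is a matrix in $\GL(V)$ divided by a square root of its determinant. Therefore
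$$\sigma B=\eps(B)B\sigma$$
for a character $\eps:\hat\Gamma\to\{\pm1\}$. If $B$ fixes the point $P$, let $\lambda_P(B)$ be its eigenvalue on the line $P\subset\K^2$. For an integer $e$ we write $e'$ for its largest divisor prime to $p$.

\begin{lemma}\label{lem:stab}
Let $S\le\Gamma$, $P\in\Omega$ and $e=|S_P|$. The character group of $\hat S_P$ is cyclic of order $\nu e'$, generated by $\lambda_P$. On $\hat S_P$ we have $\eps=\lambda_P^{\,q+\eta(P)}$. Moreover $e'\mid q+\eta(P)$, and $\eta(P)=-1$ if $p\mid e$.
\end{lemma}

\begin{proof}
The kernel of $\lambda_P$ is unipotent, hence a $p$-group, and its image is cyclic of order prime to $p$. This gives the first claim. If $Bv=\lambda v$ with $v$ spanning $P$, then $B\sigma v=\eps(B)\lambda^q\sigma v$. For $P\in\Omega_1$ this says $\eps(B)\lambda^q=\lambda$. For $P\in\Omega_2$ the vectors $v,\sigma v$ form an eigenbasis, so $\eps(B)\lambda^{q+1}=\det B=1$ and $B$ has order prime to $p$. Finally, $\eps^\nu=1$ gives $e'\mid q+\eta(P)$.
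\end{proof}

\begin{lemma}\label{lem:group}
Let $\hat G=\{(B,t)\in\hat\Gamma\times\K^*\mid t^{q^n+1}=\eps(B)\}$. The map $(B,t)\mapsto(t^mB,t^2)$ is a homomorphism from $\hat G$ onto $G$ with kernel $\{\pm(I,1)\}$.
\end{lemma}

\begin{proof}
The matrix $A=t^mB$ commutes with $\sigma^2$, since $t^{m(q^2-1)}=\eps(B)^{q-1}=1$. So its entries lie in $\F_{q^2}$. It is unitary because $\det(Av,\sigma Av)=t^{m(q+1)}\eps(B)\det(v,\sigma v)=\det(v,\sigma v)$, and $\det A=(t^2)^m$. The kernel is as stated because $m$ is odd, and $|\hat G|=\nu|G|$.
\end{proof}

Thus $G$ acts on the function $\tau=y/x$ through $\Gamma$. The kernel $Z$ of this action is the image of $\{I\}\times\mu_{q^n+1}$, a central cyclic group of order $q^n+1$. The ramification described next can also be found, in other coordinates, in \cite[Section 2]{MW1}.

\begin{lemma}\label{lem:fibres}
We have $K_n^Z=\K(\tau)$. A point $P\in\PP^1$ has one place of $K_n$ above it if $P\in\Omega_1$, and $q^n+1$ places if $P\notin\Omega$. The places above $P\in\Omega_2$ correspond to the $q+1$ points $(v,0)$ of $\cX_n$ with $v\in P$.
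\end{lemma}

\begin{proof}
By \eqref{eq:curve}, $K_n/\K(\tau)$ is the tower of Kummer extensions
$$x^{q+1}=\frac1{1-\tau^{q+1}},\qquad z^m=x^{q^2+1}(\tau^{q^2}-\tau).$$
The first step is totally ramified over $\Omega_1=\{\tau^{q+1}=1\}$. At these places of $H$ the function $z^m$ has valuation $-q(q-1)$, which is prime to $m$. So $\Omega_1$ is totally ramified in $K_n$, and $[K_n:\K(\tau)]=q^n+1=|Z|$. Over any other finite point $P$ the first step is unramified and $x$ is a unit. There $z^m$ has a simple zero if $P\in\Omega_2$, and is a unit otherwise. The point $\tau=\infty$ lies in the orbit $\Omega_2$, so it behaves like the other points of $\Omega_2$.
\end{proof}

\begin{proposition}\label{prop:subgroups}
The subgroups $L\le G$ correspond bijectively to the triples $(S,d,\chi)$, where $S\le\Gamma$, $d\mid q^n+1$, and $\chi$ is a character of $\hat S$ such that
\begin{equation}\label{eq:triple}
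\chi(-I)=(-1)^d\qquad\text{and}\qquad \chi^{(q^n+1)/d}=\eps .
\end{equation}
The group $L$ is the image of $\hat L=\{(B,t)\in\hat S\times\K^*\mid t^d=\chi(B)\}$. It has image $S$ in $\Gamma$, and $|L\cap Z|=d$.
\end{proposition}

\begin{proof}
Subgroups of $G$ correspond to subgroups $\hat L\le\hat G$ containing $(-I,-1)$. The first projection of such a group has some image $\hat S$ and some kernel $\{I\}\times\mu_d$. Its fibres are cosets of $\mu_d$, so $\chi(B)=t^d$ is a well-defined character and $\hat L$ has the stated form. A group of this form contains $(-I,-1)$ and lies in $\hat G$ precisely when \eqref{eq:triple} holds.
\end{proof}

To a divisor $d$ of $q^n+1$ we attach the integers
\begin{equation}\label{eq:kcrw}
k=\frac{q^n+1}{d},\qquad c=\gcd(k,q+1),\qquad r=\frac kc,\qquad w=\frac{q+1}{c}.
\end{equation}
Then $\gcd(r,w)=1$ and $dr=mw$. In particular $\gcd(d,m)=m/r$, and the $m$-th powers of the elements of $\mu_d$ form the group $\mu_w$.

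\begin{theorem}\label{thm:genus}
Let $L\le G$ correspond to $(S,d,\chi)$. For $P\in\Omega_2$, let $o_P$ be the order of the character $\chi^r\lambda_P^w$ of $\hat S_P$. Then
\begin{equation}\label{eq:genus}
2g_L-2=-2k+\sum_{P\in\Omega_1/S}(k-1)+\sum_{P\in\Omega_2/S}\Big(k-\frac{c}{o_P}\Big),
\end{equation}
where the sums run over representatives of the $S$-orbits. The number of $L$-orbits of places above the $S$-orbit of $P\in\Omega_2$ is $c/o_P$.
\end{theorem}

\begin{proof}
As $Z$ is central, $K_n^L$ is a cyclic extension of degree $k$ of $K_n^{LZ}=\K(\tau)^S$. The latter field is rational by L\"uroth's theorem, and $p\nmid k$. Hence
$$2g_L-2=-2k+\sum_{P\in\PP^1/S}(k-n_P),$$
where $n_P$ is the number of places of $K_n^L$ above the orbit of $P$. This is the number of orbits of the stabilizer $L_P$ on the places of $K_n$ above $P$. By Lemma \ref{lem:fibres}, $n_P=1$ if $P\in\Omega_1$. If $P\notin\Omega$, then $L_P=L\cap Z$ acts freely on $q^n+1$ places, so $n_P=k$.

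Let $P\in\Omega_2$. The vectors $v\in P$ with $\det(v,\sigma v)=1$ are permuted simply transitively by $\mu_{q+1}$, and $L_P$ acts on them through the group of scalars
$$\Lambda=\{t^m\lambda_P(B)\mid B\in\hat S_P,\ t^d=\chi(B)\}.$$
So $n_P=(q+1)/|\Lambda|$. Taking $B=I$ shows that $\mu_w\subseteq\Lambda$. Since $mw=dr$, we have
$$\big(t^m\lambda_P(B)\big)^w=\chi(B)^r\lambda_P(B)^w .$$
Thus the $w$-th power map on $\Lambda$ has kernel of order $w$ and image of order $o_P$. Therefore $|\Lambda|=wo_P$ and $n_P=c/o_P$.
\end{proof}

If $S_P$ is trivial, then $o_P=1$, because $\chi^r\lambda_P^w(-I)=(-1)^{dr+w}=(-1)^{(m+1)w}=1$. So only the short orbits of $S$, of which there are at most three, require attention.

\section{Some preliminary results on $\PGL(2,q)$}

We recall Dickson's theorem together with the short orbits of the groups in it; see \cite{Dickson}, \cite[Theorems 1 and 3]{VM} and \cite{Faber}.

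\begin{theorem}[Dickson]\label{thm:dickson}
Every subgroup $S\le\PGL(2,q)$ belongs to a row of Table \ref{tab}, and every row occurs under the stated conditions. In rows 1 and 2 the group $S$ fixes a point. In rows 10 and 11 it is conjugate in $\PGL(2,\K)$ to the standard group over $\F_Q$. There are points $P_i\in\Omega$ in distinct $S$-orbits, with $|S_{P_i}|=e_i$, such that $S$ acts freely on $\PP^1$ outside these orbits.
\end{theorem}

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{r|l|l|l|l|l}
 & $S$ & conditions & $s=|S|$ & $(e_i)$ & $(j_i)$\\ \hline
1 & $C_e$ & $e\mid q\pm1$ & $e$ & $(e,e)$ & $(j,-j)$\\
2 & $E_{p^b}\rtimes C_e$ & $1\le b\le h$, $e\mid\gcd(p^b-1,q-1)$ & $p^be$ & $(p^be,e)$ & $(j,-j)$\\
3 & $D_{2e}$ & $p>2$, $e>1$ odd, $e\mid q\pm1$ & $2e$ & $(2,2,e)$ & $(j,-j,ej)$\\
4 & $D_{2e}$ & $p>2$, $e$ even, $e\mid q\pm1$ & $2e$ & $(2,2,e)$ & $(2j,2l,e(j+l))$\\
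5 & $D_{2e}$ & $p=2$, $e>1$, $e\mid q\pm1$ & $2e$ & $(2,e)$ & $(0,0)$\\
6 & $\mathbf A_4$ & $p\ge5$ & $12$ & $(2,3,3)$ & $(0,2j,-2j)$\\
7 & $\mathbf S_4$ & $p\ge5$ & $24$ & $(2,3,4)$ & $(2j,0,4j)$\\
8 & $\mathbf A_5$ & $p\ge7$, $5\mid q^2-1$ & $60$ & $(2,3,5)$ & $(0,0,0)$\\
9 & $\mathbf A_5$ & $p=3$, $5\mid q^2-1$ & $60$ & $(6,5)$ & $(0,0)$\\
10 & $\PSL(2,Q)$ & $p>2$, $Q=p^b$, $b\mid h$ & $\frac{Q^3-Q}2$ & $(\frac{Q^2-Q}2,\frac{Q+1}2)$ & $(0,0)$\\
11 & $\PGL(2,Q)$ & $Q=p^b$, $b\mid h$ & $Q^3-Q$ & $(Q^2-Q,Q+1)$ & $((Q-1)j,(Q+1)j)$
\end{tabular}
\caption{The subgroups of $\PGL(2,q)$. Here $E_{p^b}$ is elementary abelian, $D_{2e}$ is dihedral, and $j,l$ are arbitrary integers. The entry $j_i$ is read modulo $f_i=\nu e_i'$.}\label{tab}
\end{table}

The last column is not part of Dickson's theorem. By Lemma \ref{lem:stab}, a character $\chi$ of $\hat S$ restricts to $\lambda_{P_i}^{j_i}$ on $\hat S_{P_i}$, with $j_i$ unique modulo $f_i=\nu e_i'$. We call $(j_i)$ the \emph{vector} of $\chi$.

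\begin{lemma}\label{lem:char}
For a suitable choice of the $P_i$, the characters of $\hat S$ correspond bijectively to the vectors in the last column of Table \ref{tab}. If all entries of the vector of $\chi$ vanish, except possibly a single entry with $e_i=2$, then $\chi$ is trivial.
\end{lemma}

\begin{proof}
In rows 1 and 2 the group $S$ fixes $P_1$. So the characters are the powers of $\lambda_{P_1}$, and $\lambda_{P_1}=\lambda_{P_2}^{-1}$ on $\hat S_{P_2}$.

In rows 5 and 10 the group $\hat S$ is generated by elements of order $p$, so it has only the trivial character. In row 11 it contains $\SL(2,Q)$, which is generated by such elements, with index $\nu$. For odd $p$ the one nontrivial character is then the quadratic character of the determinant on $\PGL(2,Q)$. It is nontrivial on both stabilizers, as each contains matrices of every determinant in $\F_Q^*$.

In rows 3 and 4 let $\rho\in\hat S$ lift a generator of the rotation group and $\theta\in\hat S$ lift any reflection. Then $\theta^2=\rho^e=-I$ and $\theta\rho\theta^{-1}=\rho^{-1}$. So a character is given by values with $\chi(\rho)=\pm1$ and $\chi(\theta)^2=\chi(\rho)^e$. Let $P_1$ be fixed by $\theta$ and $P_3$ by $\rho$. For odd $e$, let $P_2$ be the other fixed point of $\theta$; it lies in another orbit because $S_{P_1}$ is its own normalizer. Here $\chi(\theta)$ is any fourth root of unity and $\chi(\rho)=\chi(\theta)^2$, which gives row 3. For even $e$, let $P_2$ be fixed by $\theta\rho$. Here $\chi(\theta)$ and $\chi(\theta\rho)$ are independent signs with product $\chi(\rho)$, which gives row 4.

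In rows 6--9 the group $S$ contains a Klein four-group. Its preimage is a quaternion group, since $-I$ is the only involution in $\SL(2,\K)$. So $-I$ is a commutator, and the characters of $\hat S$ are those of $S$. The group $\mathbf A_5$ has only the trivial one. For $\mathbf S_4$ there is also the sign, and the three stabilizers are generated by a transposition, a $3$-cycle and a $4$-cycle. For $\mathbf A_4$ there are the three characters of the quotient $C_3$, and we take for $P_2,P_3$ the two fixed points of a subgroup of order $3$, which is its own normalizer.

The last assertion can now be read from the table.
\end{proof}

\section{Arbitrary $q$ and $n$: determination of the genera}

\begin{theorem}\label{thm:list}
Let $q$ be a prime power and $n\ge1$ odd. Choose a divisor $d$ of $q^n+1$, with $k,c,r,w$ as in \eqref{eq:kcrw}. Choose data $s$, $(e_i)$, $(j_i)$ from a row of Table \ref{tab}, and signs $\eta_i=\pm1$ with $\eta_i=-1$ whenever $p\mid e_i$. Suppose that for all $i$
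\begin{equation}\label{eq:cond}
j_i\equiv d\pmod\nu,\qquad e_i'\mid q+\eta_i,\qquad kj_i\equiv q+\eta_i\pmod{f_i},
\end{equation}
where $f_i=\nu e_i'$. Put
$$N_1=\frac{q+1}{s}+\sum_{\eta_i=-1}\Big(1-\frac1{e_i}\Big),\qquad
N_2=\frac{q^2-q}{s}+\sum_{\eta_i=+1}\Big(1-\frac1{e_i}\Big).$$
Then there is a subgroup $L\le G$ of order $ds$ with
\begin{equation}\label{eq:list}
2g_L-2=-2k+N_1(k-1)+N_2(k-c)+c\sum_{\eta_i=+1}\Big(1-\frac{\gcd(f_i,\,rj_i+w)}{f_i}\Big).
\end{equation}
The genus of every Galois subfield of $K_n$ is obtained in this way.
\end{theorem}

\begin{proof}
Let $L$ correspond to $(S,d,\chi)$, let $(j_i)$ be the vector of $\chi$, and put $\eta_i=\eta(P_i)$. The conditions on the $j_i$ and $\eta_i$ follow from Lemma \ref{lem:stab} and from \eqref{eq:triple} restricted to $\hat S_{P_i}$. The numbers $N_1$ and $N_2$ count the $S$-orbits in $\Omega_1$ and $\Omega_2$. For $P_i\in\Omega_2$ we have $o_{P_i}=f_i/\gcd(f_i,rj_i+w)$, and $o_P=1$ on the other orbits. So \eqref{eq:genus} becomes \eqref{eq:list}.

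Conversely, let the numerical data be given. We first choose $S$ in the given row such that $\eta(P_i)=\eta_i$ for all $i$, with at most one exception, for which $e_i=2$ and $p$ is odd. If $e_i>2$ or $p\mid e_i$, the equality holds for every choice of $S$, because only one sign is compatible with Lemma \ref{lem:stab}. If $e_i=1$, we can take $P_i$ of either sign. So there is something to do only when $p$ is odd and several $e_i$ equal $2$, which happens only in rows 1, 3 and 4.

In these rows let $\eta$ be the last of the signs $\eta_i$, so that $e\mid q+\eta$. Take a coordinate $u$ on $\PP^1$ in which $0$ and $\infty$ have sign $\eta$ and $\Omega_1\setminus\{0,\infty\}=\mu_{q+\eta}$. For $\eta=-1$ use a basis of $V$, and for $\eta=+1$ use $u=\tau$. The maps $u\mapsto au$ and $u\mapsto a/u$ with $a\in\mu_{q+\eta}$ preserve $\Omega_1$, so they lie in $\Gamma$. In row 1 take $S=\{u\mapsto\zeta u\mid\zeta^e=1\}$. In rows 3 and 4 adjoin a reflection $u\mapsto a/u$. Its fixed point $P_1=\sqrt a$ lies in $\Omega_1$ exactly when $a$ is a square in $\mu_{q+\eta}$, so we can arrange $\eta(P_1)=\eta_1$. The only possible exception is then $i=2$.

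Now let $\chi$ be the character of $\hat S$ with vector $(j_i)$. Then $\chi(-I)=(-1)^d$ by \eqref{eq:cond}. By Lemma \ref{lem:stab}, the character $\chi^k\eps^{-1}$ has vector $(kj_i-q-\eta(P_i))$, which vanishes except possibly at the exceptional index. Lemma \ref{lem:char} gives $\chi^k=\eps$. So the exceptional entry vanishes too. There $f_i=4$, hence $\eta(P_i)\equiv\eta_i\pmod 4$, and the signs agree for all $i$. By Proposition \ref{prop:subgroups} the triple $(S,d,\chi)$ defines a subgroup $L$, and by the first part its genus is given by \eqref{eq:list}.
\end{proof}

For $n=1$ we have $K_1=H$ and $G=M_\ell$. So Theorem \ref{thm:list} also gives the genera of the fixed fields of all subgroups of $M_\ell$, for every $q$.

\section{Comparison with the known genera}

The results of \cite{BM2} are phrased in terms of the image $\bar L$ of $L$ in $M_\ell$ and of $L\cap C_m$, where $C_m\le Z$ is the Galois group of $K_n/H$. Note that $|L\cap C_m|=\gcd(d,m)=m/r$ and $|\bar L|=w|S|$. Let $g_{\bar L}$ be the genus of $H^{\bar L}$, and let $N$ be the number of $L$-orbits on the $q^3+1$ places above $\Omega$. These places are fixed by $C_m$, so $N$ depends only on $\bar L$. By Theorem \ref{thm:genus},
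\begin{equation}\label{eq:N}
N=N_1+\sum_{P\in\Omega_2/S}\frac c{o_P},\qquad 2g_L-2+N=k(N_1+N_2-2),
\end{equation}
where $N_1$ and $N_2$ are the numbers of $S$-orbits in $\Omega_1$ and $\Omega_2$. The first formula replaces the orbit counts in \cite[Sections 4 and 5]{BM2}.

Part (i) below is \cite[Theorem 2.1]{BM2}. Part (ii) is the completeness result of \cite{BM2}, there proved when $\gcd(q+1,n)=1$.

\begin{corollary}\label{cor:BM}
\begin{enumerate}
\item[(i)] For $L\le G$ and $r=m/|L\cap C_m|$ we have
\begin{equation}\label{eq:rel}
2g_L-2=r(2g_{\bar L}-2)+N(r-1).
\end{equation}
If $p\nmid|\bar L|$, then $g_L=g_{\bar L}+(q^2-1)(q+1)(r-1)/(2|\bar L|)$.
\item[(ii)] The genera of the Galois subfields of $K_n$ are exactly the values given by \eqref{eq:rel} for the subgroups $\bar L\le M_\ell$ and the divisors $r$ of $m$ that are prime to $|\det\bar L|$. If $\gcd(q+1,n)=1$, every divisor of $m$ has this property.
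\end{enumerate}
\end{corollary}

\begin{proof}
(i) The group $LC_m$ has fixed field $H^{\bar L}$. It has the same $S$ and $N$ as $L$, while $k$ is replaced by $k/r=c$. Comparing \eqref{eq:N} for the two groups gives \eqref{eq:rel}, as well as $2(g_L-g_{\bar L})=c(r-1)(N_1+N_2-2)$. If $p\nmid|S|$, the Riemann--Hurwitz formula for $\PP^1\to\PP^1/S$ gives $N_1+N_2-2=(q^2-1)/|S|$.

(ii) Let $r\mid m$ be prime to $a=|\det\bar L|$. The $m$-th power map sends $\mu_{am/r}$ onto $\mu_a$ with kernel $\mu_{m/r}$. So the group $\{(A,\xi)\in G\mid A\in\bar L,\ \xi\in\mu_{am/r}\}$ has image $\bar L$ and meets $C_m$ in a group of order $m/r$. These are the groups of \cite[Corollary 2.6]{BM2}.

Conversely, let $L$ correspond to $(S,d,\chi)$. Let $\chi_0$ be the component of $\chi$ of order prime to $r$. As $r$ is odd, $(S,d,\chi_0)$ also satisfies \eqref{eq:triple}, and so defines a group $L_0$. The vectors of $\chi$ and $\chi_0$ agree modulo the largest divisor of $f_i$ prime to $r$, and $rj+w$ is prime to $r$ for every $j$. Hence the greatest common divisors in \eqref{eq:list} do not change, and $g_{L_0}=g_L$. For $(B,t)\in\hat L_0$ we have $\det(t^mB)^w=\chi_0(B)^{2r}$, so $|\det\bar L_0|$ is prime to $r$.

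The last claim holds because $|\det\bar L|$ divides $q+1$ and $m\equiv n\pmod{q+1}$.
\end{proof}

As an example take $q=4$ and $n=5$, so that $\gcd(q+1,n)=5$. Theorem \ref{thm:list} gives the following complete list over $\F_{2^{20}}$.
$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{r|l}
k & \text{genera}\\ \hline
1 & 0\\
5 & 0,\,2,\,6\\
25 & 0,\,10,\,20,\,30,\,32,\,52,\,72,\,156\\
41 & 0,\,20,\,40,\,60,\,100,\,140,\,300\\
205 & 0,\,100,\,200,\,300,\,302,\,502,\,702,\,1506\\
1025 & 0,\,510,\,1020,\,1530,\,1532,\,2552,\,3572,\,7656
\end{array}
$$

\begin{remark}
A reader who compares numbers with the arXiv version of \cite{BM2} will meet some differences. Of the seven values listed in its Section 6 for $\F_{2^{20}}$, all appear above except $204$. That value is what \eqref{eq:rel} returns for $\bar L=\SL(2,2)\times C_5$ and $r=205$. No subgroup has these data, since $w=5$ must be prime to $r$. Also, some values of $N$ displayed in Lemmas 4.2, 5.1 and 5.4 there lack a factor in a denominator. The factor is present in the orbit counts within their proofs, and in \eqref{eq:N}.
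\end{remark}

\begin{thebibliography}{99}

\bibitem{ABB} N. Anbar, A. Bassa and P. Beelen, {\it A complete characterization of Galois subfields of the generalized Giulietti--Korchm\'aros function field}, Finite Fields Appl. {\bf 48}, 318--330, (2017).

\bibitem{BM1} P. Beelen and M. Montanucci, {\it A new family of maximal curves}, J. London Math. Soc. {\bf 98}, 573--592, (2018).

\bibitem{BM2} P. Beelen and M. Montanucci, {\it On subfields of the second generalization of the GK maximal function field}, arXiv:1811.00049, (2018).

\bibitem{DVMZ} F. Dalla Volta, M. Montanucci and G. Zini, {\it On the classification problem for the genera of quotients of the Hermitian curve}, arXiv:1805.09118.

\bibitem{Dickson} L.E. Dickson, {\it Linear Groups, with an Exposition of the Galois Field Theory}, Teubner, Leipzig, (1901).

\bibitem{DuVal} P. Du Val, {\it Homographies, Quaternions and Rotations}, Clarendon Press, Oxford, (1964).

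\bibitem{Faber} X. Faber, {\it Finite $p$-irregular subgroups of $\PGL_2(k)$}, arXiv:1112.1999.

\bibitem{GGS} A. Garcia, C. G\"uneri and H. Stichtenoth, {\it A generalization of the Giulietti--Korchm\'aros maximal curve}, Adv. Geom. {\bf 10}, 427--434, (2010).

\bibitem{GSX} A. Garcia, H. Stichtenoth and C.P. Xing, {\it On subfields of the Hermitian function field}, Compositio Math. {\bf 120}, 137--170, (2000).

\bibitem{GK} M. Giulietti and G. Korchm\'aros, {\it A new family of maximal curves over a finite field}, Math. Ann. {\bf 343}, 229--245, (2009).

\bibitem{Lach} G. Lachaud, {\it Sommes d'Eisenstein et nombre de points de certaines courbes alg\'ebriques sur les corps finis}, C. R. Acad. Sci. Paris S\'er. I Math. {\bf 305}, 729--732, (1987).

\bibitem{MW1} L. Ma and Y. Wang, {\it A new family of maximal curves not covered by the Hermitian curve}, arXiv:2609.19546, (2026). Another version is titled {\it New maximal elements among maximal curves}.

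\bibitem{MW2} L. Ma and Y. Wang, {\it Kummer equations and genera of all Galois quotients of a family of maximal curves}, arXiv:2612.14973, (2026).

\bibitem{MZ} M. Montanucci and G. Zini, {\it The complete list of genera of quotients of the $\F_{q^2}$-maximal Hermitian curve for $q\equiv1\pmod4$}, arXiv:1806.04546.

\bibitem{Sti} H. Stichtenoth, {\it Algebraic Function Fields and Codes}, 2nd ed., Springer, Berlin, (2009).

\bibitem{VM} R.C. Valentini and M.L. Madan, {\it A Hauptsatz of L.E. Dickson and Artin--Schreier extensions}, J. Reine Angew. Math. {\bf 318}, 156--177, (1980).

\end{thebibliography}

\end{document}
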